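\documentclass[amsfonts,amsmath,amssymb,a4paper]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\cg{\mathcal G}
\def\En{\mathcal E}
\def\Pr{\mathbb P}
\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Recurrence on the average on graphs of polynomial expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinite trees with bounded coordination and negligible surface are known to be recurrent on the average. We extend this result to all graphs with these two properties whose minors of depth $r$ have $O(r^\alpha)$ links per node; trees have $\alpha=0$. If $P_t$ is the return probability and $d=\max(2+\alpha,2\alpha)$, then $\sum_t t^{d/2-1}P_t$ diverges on the average (for $\alpha=2$ we need $d>4$). The average spectral dimension is therefore at most $\max(2+\alpha,2\alpha)$, and this bound is optimal for every $\alpha\ge0$.
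\end{abstract}

\maketitle

\section{Introduction}

The long time behavior of a random walk connects the geometry of a network with the physics of the models defined on it. On an inhomogeneous network the quantities that govern bulk properties are averages over the starting node, and this leads to the Type problem on the average \cite{bcv,bz}. Graphs that are recurrent on the average (ROA) do not support the spontaneous magnetization of classical $O(n)$ ferromagnets with $n\ge2$ \cite{cassi}. A finer classification is given by the average spectral dimension $\bar d_s$, and one would like to bound it from the structure of the graph alone.

Donetti \cite{donetti} proved that a tree is ROA if it is \emph{bounded}, that is, if its coordination is bounded and its surface is negligible with respect to its volume. Later progress has mostly been stated for local limits of finite graphs. The recurrence theorem of Benjamini and Schramm for planar graphs \cite{bs} was extended to unbounded degrees by Gurel-Gurevich and Nachmias \cite{gn}. It was extended to graphs excluding a fixed minor by Lee \cite{lee} and, in unpublished work reported there, by Angel and Szegedy. Lee also proved that the spectral dimension of such limits is at most two. Recently Benjamini \cite{benj} derived recurrence from a bound on the spectral gaps of all subgraphs.

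Excluding a minor is a strong requirement: two coupled square lattices already contain every finite graph as a minor. A much wider setting is obtained by allowing only the contraction of subgraphs of radius $r$, and asking that the resulting number of links per node be $O(r^\alpha)$. This is \emph{polynomial expansion} \cite{nom}. It holds for lattices of any dimension, and for classes closed under subgraphs it is equivalent to the existence of strongly sublinear separators \cite{dn}. For $\alpha>0$ such graphs can be transient, and the question becomes how transient they can be. The closest result we know is due to Biswal, Lee and Rao \cite{blr}. For graphs on $n$ nodes it bounds the spectral gap by $n^{-1/(1+\alpha)}$ up to logarithms, which is the scaling of dimension $2+2\alpha$.

In this paper we show that the optimal bound on $\bar d_s$ is
\begin{equation}
d(\alpha)=\max(2+\alpha,\,2\alpha),
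\end{equation}
which is smaller than $2+2\alpha$ for every $\alpha>0$ and changes form at dimension four. We prove it as a recurrence statement at the critical exponent itself, except at $\alpha=2$, where we reach only the exponents larger than four. The case $\alpha=0$ contains the theorem of \cite{donetti} and the bounded degree recurrence theorems for planar and minor-free graphs. To our knowledge the bound and its optimality are new for $\alpha>0$.

The proof uses the duality between metrics and flows of \cite{blr,klpt}, and test functions built from such metrics as in \cite{lee}. The idea of obtaining a minor by sampling the paths of a flow also comes from \cite{blr}. The new step is to combine flows at many scales, so that the contracted subgraphs are the trees of a branching random walk.

Section~\ref{sec:def} contains the definitions. In section~\ref{sec:main} we state the result and prove the bound, and in section~\ref{sec:opt} we show that it cannot be improved.

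\section{Definitions}
\label{sec:def}

All graphs are simple. Let $B(x,r)$ and $S(x,r)$ be the sets of nodes at chemical distance at most $r$ and exactly $r$ from $x$. An infinite connected graph $\cg$ is \emph{bounded} if its degrees are bounded and $|S(x_0,r)|/|B(x_0,r)|\to0$ for some node $x_0$. As in \cite{bz,donetti} we put
\[
\sup L(f)=\limsup_{r\to\infty}\frac1{|B(x_0,r)|}\sum_{x\in B(x_0,r)}f(x),
\]
and we write $L(f)$ when the limit exists. A set is identified with its characteristic function.

\subsection{Degrees of recurrence on the average}

Let $P_t(x)$ be the probability that the simple random walk from $x$ is at $x$ at time $t$, and let $F_x$ be the probability that it ever returns. The graph is ROA if $L(F)=1$. Following the usual grading of recurrence by powers of time \cite{dgw}, set
\[
Z_{d,T}(x)=\sum_{t=0}^T(1+t)^{d/2-1}P_t(x).
\]
We say that $\cg$ is \emph{$d$-recurrent on the average} ($d$-ROA) if
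\[
\lim_{T\to\infty}\ \sup L\big(\{x:Z_{d,T}(x)\le z\}\big)=0\qquad\text{for every } z<\infty .
\]
The average is taken before the long time limit, as it is for the spectral dimension. Two consequences are immediate.
\begin{itemize}
\item Since $Z_{2,T}(x)\le1/(1-F_x)$, a $2$-ROA graph is ROA.
\item By Markov's inequality, a $d$-ROA graph satisfies
\begin{equation}\label{eq:div}
\sum_t(1+t)^{d/2-1}\sup L(P_t)=\infty .
\end{equation}
The average spectral dimension, when it exists, is defined by $L(P_{2t})=t^{-\bar d_s/2+o(1)}$. Since $P_{2t+1}\le P_{2t}$, equation (\ref{eq:div}) gives $\bar d_s\le d$.
\end{itemize}

\subsection{Polynomial expansion}

A finite graph is a \emph{minor of depth $r$} of $\cg$ if its nodes correspond to disjoint connected subgraphs of $\cg$ of radius at most $r$, called branch sets, and the branch sets of adjacent nodes are joined by a link. Let $\nabla_r(\cg)$ be the supremum of the number of links per node of these minors. We say that $\cg$ has \emph{expansion exponent $\alpha$} if
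\begin{equation}\label{eq:exp}
\nabla_r(\cg)\le C_0(1+r)^\alpha\qquad\text{for all } r\ge0 .
\end{equation}
This condition passes to subgraphs. Trees have $\nabla_r\le1$, planar graphs have $\nabla_r\le3$, and every graph excluding a fixed minor has exponent $0$ \cite{nom}.

\subsection{Energy}

On a finite graph let $\mathcal P$ be the transition operator of the walk. It is self-adjoint for the norm $\|f\|^2=\sum_x\deg(x)f(x)^2$, and
\[
\langle f,(1-\mathcal P)f\rangle=\En(f)=\sum_{\text{links }xy}(f(x)-f(y))^2 .
\]
We write $\Pi_\lambda$ for the spectral projection of $1-\mathcal P$ on $[0,\lambda]$, so that $\|f-\Pi_\lambda f\|^2\le\En(f)/\lambda$.

\section{Main result}
\label{sec:main}

\begin{theorem}\label{th:main}
Let $\alpha\ge0$, $\alpha\ne2$, and $d=\max(2+\alpha,2\alpha)$.

(i) Every bounded graph with expansion exponent $\alpha$ is $d$-ROA.

(ii) Let $(\cg,o)$ be a local (Benjamini--Schramm) limit of finite connected graphs with uniformly bounded degrees that satisfy (\ref{eq:exp}) with a common $C_0$. Then $\sum_t(1+t)^{d/2-1}P_t(o)=\infty$ almost surely.

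For $\alpha=2$ both statements hold for every $d>4$. In particular, for every $\alpha\ge0$, the graphs in (i) have $\bar d_s\le d(\alpha)$ whenever $\bar d_s$ exists.
\end{theorem}

\begin{theorem}\label{th:opt}
For every $\alpha\ge0$ and $d<d(\alpha)$ there is a bounded graph with expansion exponent $\alpha$ that is not $d$-ROA and satisfies $\sup L(P_t)=O(t^{-d/2})$. For $\alpha=0$ it can be a tree.
\end{theorem}

The case $\alpha=2$ of Theorem~\ref{th:main} follows by increasing $\alpha$ slightly, so we assume $\alpha\ne2$. The proof is by contradiction and has four steps. First, if the return probabilities on a set of positive measure decay too fast, most nodes of that set are close to many others in every metric of bounded mean square. By duality these nodes can then be joined, at every scale, by random paths that rarely meet. From these paths we build a dense minor. Finally we choose the scales so that this minor violates (\ref{eq:exp}).

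\subsection{Reduction to finite graphs}

If the theorem fails, there are constants $\Delta,\varepsilon,z>0$, finite connected graphs $W_n$ with $|W_n|\to\infty$, and sets $A_n\subseteq W_n$ with the following properties. The degrees of $W_n$ are at most $\Delta$, condition (\ref{eq:exp}) holds with a common $C_0$, and
\begin{equation}\label{eq:bad}
|A_n|\ge\varepsilon|W_n|,\qquad Z_{d,n}(x)\le z\ \text{ in } W_n \text{ for all } x\in A_n .
\end{equation}
Indeed, if (i) fails, there are $z$ and $\varepsilon$ with $\sup L(\{Z_{d,n}\le z\})>\varepsilon$ for all $n$. Take for $W_n$ a suitable large ball $B(x_0,r_n)$, and for $A_n$ its nodes with $Z_{d,n}\le z$ that are farther than $n$ from $S(x_0,r_n)$. The last requirement removes at most $\Delta^{n+1}|S(x_0,r_n)|$ nodes, a negligible fraction. It ensures that $Z_{d,n}$ has the same value in $W_n$ as in $\cg$.

If (ii) fails, the limit is infinite with positive probability, so the sizes of the finite graphs diverge. For some $z$ and $\varepsilon$, the local event $Z_{d,n}(o)\le z$ has probability greater than $\varepsilon$ for all $n$. Thus (\ref{eq:bad}) holds along a subsequence.

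We call the nodes of $A_n$ \emph{terminals} and put $N=|A_n|$. Passing to a subsequence, the limits $q_t=\lim_nN^{-1}\sum_{x\in A_n}P_{2t}(x)$ exist. They are nonincreasing and $\sum_t(1+2t)^{d/2-1}q_t\le z$, so $q_t=o(t^{-d/2})$. Let $\chi$ denote multiplication by the characteristic function of $A_n$, and put
\[
\nu_n(\lambda)=N^{-1}\tr(\chi\Pi_\lambda\chi),\qquad
\psi(\lambda)=\lambda^{-d/2}\limsup_n\nu_n(\lambda).
\]
We have $\nu_n\le1$. For $\lambda\le1/2$ and $t=\lfloor1/\lambda\rfloor$ we also have $\mathcal P^{2t}\ge(1-\lambda)^{2t}\Pi_\lambda\ge\Pi_\lambda/16$. Hence
\begin{equation}\label{eq:psi}
\psi\text{ is bounded on }(0,\infty),\qquad\lim_{\lambda\to0}\psi(\lambda)=0 .
\end{equation}

\subsection{Terminals are crowded in every metric}

Put $C_1=5\Delta/\varepsilon$. Positive lengths $\ell(e)$ on the links of $W_n$ are \emph{admissible} if $\sum_e\ell(e)^2\le C_1N$. In this subsection and the next, distances and closed balls refer to the path metric of $\ell$.

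\begin{lemma}\label{lem:crowd}
There is a sequence of positive numbers $\eta_u\to0$ with the following property. Given an integer $u\ge1$ and $\delta\in(0,1)$, for all large $n$ and all admissible $\ell$, all but at most $\delta N$ terminals have at least $2^u$ terminals within distance $\eta_u\delta^{-2}2^{u/d}$.
\end{lemma}

\noindent\emph{Proof.} The constants $c,C>0$ below depend only on $\Delta,\varepsilon,d$. Fix $\eta>0$ and put $V=2^u$, $\rho=\eta\delta^{-2}V^{1/d}$, $\Lambda=2^{3+7d/2}$, and
\[
\rho_i=8^{-i}\rho,\qquad V_i=\Lambda^{-i}V,\qquad\delta_i=2^{-i-1}\delta\qquad(i\ge0).
\]
Suppose that more than $\delta N$ terminals have fewer than $V$ terminals within distance $\rho$. Each terminal lies in its own balls. So for each of them there is an $i\le u$ such that it has fewer than $V_i$ terminals within $\rho_i$, but at least $V_{i+1}$ within $\rho_{i+1}$. Since $\sum_i\delta_i=\delta$, some $i$ is shared by at least $\delta_iN$ terminals.

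Among these choose a maximal family $x_1,\dots,x_k$ with mutual distances greater than $\rho_i/2$. The balls of radius $\rho_i/2$ around them cover the terminals in question, so $k\ge\delta_iN/V_i$. Define
\[
f_l(y)=\min\{1,\,(2-8\dist(x_l,y)/\rho_i)_+\}.
\]
These functions have disjoint supports, so each link contributes to the energy of at most two of them. Therefore
\[
\sum_l\En(f_l)\le\frac{128\,C_1N}{\rho_i^2},\qquad\sum_l\|f_l\|^2\le\frac{\Delta N}\varepsilon,\qquad\|\chi f_l\|^2\ge\frac{V_i}\Lambda .
\]
By Markov's inequality at least $k/2$ indices $l$ satisfy both
\[
\En(f_l)\le\frac{512\,C_1V_i}{\delta_i\rho_i^2}\qquad\text{and}\qquad\|f_l\|^2\le\frac{4\Delta V_i}{\varepsilon\delta_i}.
\]
Put $\lambda_i=2048\,C_1\Lambda/(\delta_i\rho_i^2)$ and $\Pi=\Pi_{\lambda_i}$. For these indices $\|f_l-\Pi f_l\|\le\frac12\|\chi f_l\|$. The vectors $g_l=\chi f_l/\|\chi f_l\|$ are orthonormal and supported on $A_n$, and
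\[
\|\Pi g_l\|\,\|f_l\|\ge\langle g_l,\Pi f_l\rangle\ge\tfrac12\|\chi f_l\| .
\]
Thus $\|\Pi g_l\|^2\ge c\delta_i$, and summing over $l$ gives $\nu_n(\lambda_i)\ge c\delta_i^2/V_i$. By the choice of $\Lambda$, and since $d\ge2$,
\[
\lambda_i^{-d/2}\nu_n(\lambda_i)\ge c\,\delta_i^{2+d/2}\rho_i^d/V_i\ge c\,2^i\eta^d .
\]
If this happens for infinitely many $n$, then for some $i$
\[
\psi(\lambda_i)\ge c\,2^i\eta^d,\qquad\lambda_i\le C\,128^i\eta^{-2}2^{-2u/d}.
\]
Because $\psi$ is bounded, this is impossible for all $u$ and $\delta$ when $\eta$ is large enough. For an arbitrary $\eta>0$, the first inequality bounds $i$. The second and (\ref{eq:psi}) then give a contradiction for all large $u$, uniformly in $\delta$. Hence $\eta=\eta_u$ can be chosen to tend to zero. \hfill$\square$

\subsection{Routings}

A \emph{$(V,R,\delta)$-routing} is a random triple $(X,Y,\Gamma)$. Here $X$ and $Y$ are terminals, and $\Gamma$ is either empty or the node set of a path from $X$ to $Y$ with at most $R$ links; a single node counts as a path. We require:
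\begin{enumerate}
\item[(R1)] the law is invariant under the exchange of $X$ and $Y$, the terminal $X$ is uniform, and $K(x,y)=\Pr(Y=y\mid X=x)\le1/V$;
\item[(R2)] $\Pr(\Gamma=\emptyset)\le\delta$;
\item[(R3)] $\pi(v)=\Pr(v\in\Gamma)$ satisfies $\sum_v\pi(v)^2\le R^2/N$.
\end{enumerate}
The matrix $K$ is symmetric and doubly stochastic. By (R3) and Cauchy--Schwarz, independent paths from routings with parameters $R$ and $R'$ meet with probability at most $RR'/N$.

\begin{lemma}\label{lem:route}
There is a sequence of positive numbers $\eta_u\to0$ such that, given $u\ge1$ and $\delta\in(0,1)$, a $(2^u,\eta_u\delta^{-2}2^{u/d},\delta)$-routing exists in $W_n$ for all large $n$.
\end{lemma}

\noindent\emph{Proof.} Let $\rho$ be the distance given by Lemma~\ref{lem:crowd} for $u$ and $\delta/2$, and put $V=2^u$, $R=4\rho$. This multiplies the sequence $\eta_u$ by $16$.

Let $w\ge0$ be a function on the nodes with $\sum_vw(v)^2=N$. The lengths $\ell(vv')=1+w(v)+w(v')$ are admissible. Call a terminal \emph{crowded} if it has at least $V$ terminals within distance $\rho$. Choose a maximal set of crowded terminals with mutual distances greater than $2\rho$, and assign every terminal to a nearest one of these centers. Each resulting class has at least $V$ terminals, and each crowded terminal is within $2\rho$ of its center.

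Take $X$ uniform and $Y$ uniform in the class of $X$. If both are crowded let $\Gamma$ be a shortest path between them, chosen symmetrically; otherwise let $\Gamma=\emptyset$. Then (R1) and (R2) hold. A nonempty $\Gamma$ has length at most $R$, so it has at most $R$ links and $\sum_{v\in\Gamma}w(v)\le R$. The last bound also holds when $X=Y$, since another terminal within $\rho$ of $X$ forces $w(X)\le\rho$. Hence $\sum_v\pi(v)w(v)\le R$.

The vectors $\pi$ of all triples satisfying (R1) and (R2) form a compact convex set. Let $\pi_*$ be its element of least Euclidean norm $|\pi_*|$, so that $\pi\cdot\pi_*\ge|\pi_*|^2$ throughout the set. Taking $w=\sqrt N\pi_*/|\pi_*|$ above gives $\sqrt N|\pi_*|\le R$, which is (R3). \hfill$\square$

\subsection{A dense minor from many scales}

\begin{lemma}\label{lem:minor}
Let $W$ be a finite graph with $N$ terminals and a $(V_j,R_j,\delta_j)$-routing for each $j=0,\dots,J$, where $J\ge1$. Let $p_0,\dots,p_J>0$ satisfy $p_{j-1}/p_j\in\{1,2\}$ and $p_JN\ge2$. Suppose that
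\begin{equation}\label{eq:three}
\sum_j\delta_j,\qquad\sum_j\sqrt{p_j}\,R_j,\qquad\sum_j\frac{\sqrt{p_0}}{p_j\sqrt{V_j}}
\end{equation}
are all at most $10^{-4}$. Then $\nabla_R(W)\ge p_0/(512\,p_J)$ for $R=\sum_jR_j$.
\end{lemma}

\noindent\emph{Proof.} Multiply all $p_j$ by a factor in $[1,2]$ so that $M=p_JN$ is an integer. The sums (\ref{eq:three}) are then at most $s=2\cdot10^{-4}$. Put $n_0=p_0N$, $B_j=p_0/p_j$ and $\kappa=1/32$. The third bound becomes
\begin{equation}\label{eq:B}
\sum_jB_j/\sqrt{p_0V_j}\le s .
\end{equation}

\emph{The trees.} Take $M$ abstract rooted trees, with roots at level $J$ and leaves at level $0$, in which a vertex of level $j\ge1$ has $p_{j-1}/p_j$ children. There are $p_jN$ vertices of level $j$, each above $B_j$ leaves. Place the roots at independent uniform terminals. If a vertex of level $j$ is placed at $x$, each of its children independently receives a position and a \emph{path of level $j$}, distributed as $(Y,\Gamma)$ in routing $j$ given $X=x$.

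Different trees are independent and all positions are uniform. There are at most $2p_jN$ paths of level $j$, each with the law of routing $j$. Say that two leaves of one tree have \emph{type $a$} if their lowest common ancestor has level $a$. A leaf has at most $B_a$ partners of type $a$. The positions of such a pair have joint law $Q_a(x,y)/N$, where $Q_0$ is the identity and
\[
Q_a=K_1\cdots K_aK_a\cdots K_1\qquad(a\ge1).
\]
These matrices are symmetric and doubly stochastic. We shall use the fact that a product of doubly stochastic matrices has entries at most $1/V$ if one of its factors does.

\emph{The connections.} Given the trees, consider each pair of leaves in different trees, with positions $x,y$. Independently, connect them with probability $\kappa K_0(x,y)/p_0$, which is at most one by (\ref{eq:B}). Give the connection a path with the law of routing $0$ given $(X,Y)=(x,y)$. A given pair is connected with probability $\kappa/n_0$, and its path then has the law of routing $0$. The expected number of connections lies between $\kappa n_0/4$ and $\kappa n_0/2$. We now discard three kinds of connections.

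(a) \emph{Those that share a leaf with another connection, or join the same two trees as another connection.}

The expected number of ordered pairs of connections that share a leaf and involve three trees is at most $n_0^3(\kappa/n_0)^2=\kappa^2n_0$. Next consider two distinct candidate connections between the same two trees, whose leaves have type $a$ in one tree and $a'$ in the other. Both are present with probability
\[
\frac{\kappa^2}{p_0^2N^2}\tr(Q_aK_0Q_{a'}K_0)\le\frac{\kappa^2}{p_0^2N\max(V_a,V_{a'})}\le\frac{\kappa^2}{n_0p_0\sqrt{V_aV_{a'}}}.
\]
There are at most $n_0^2B_aB_{a'}$ such ordered pairs. By (\ref{eq:B}) their total contribution is at most $\kappa^2n_0s^2$.

(b) \emph{Those remaining whose path is empty, meets a path of a third tree, or meets the path of another connection.}

Empty paths contribute at most $\kappa n_0s/2$. Third trees are independent of the connection, so they contribute at most
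\[
\frac{\kappa n_0}2\sum_{j\ge1}2p_jR_0R_j\le\kappa n_0s^2 .
\]
Pairs of connections involving four trees contribute at most $(\kappa n_0/2)^2R_0^2/N\le\kappa^2n_0s^2$.

After (a), the only case left is a pair with exactly one common tree, in which the two leaves have type $a\ge1$. For routing $0$ put $\phi(x,v)=\Pr(v\in\Gamma\mid X=x)$, so that $\sum_x\phi(x,v)=N\pi(v)$. The other two leaves lie in independent trees. Hence the probability that both connections are present and their paths meet is at most
\[
\frac{\kappa^2}{n_0^2}\sum_v\sum_{x,y}\frac{Q_a(x,y)}N\,\phi(x,v)\phi(y,v)\le\frac{\kappa^2}{n_0^2}\,\frac{R_0^2}{V_a}.
\]
There are at most $n_0^3B_a$ such ordered pairs, and $\sum_aB_a/V_a\le p_0s^2$ by (\ref{eq:B}). Their total contribution is at most $\kappa^2n_0s^4$.

(c) \emph{Those remaining that have a bad leaf.}

A leaf is \emph{bad} if, for some $j$, the path of level $j$ on its line of ancestors is empty or meets a path of level $j'\ge j$ of another tree. A given leaf is bad with probability at most
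\[
\sum_j\delta_j+\sum_{j\le j'}2p_{j'}R_jR_{j'}\le s+2s^2 ,
\]
where we used $p_{j'}\le\sqrt{p_jp_{j'}}$. After (a) each leaf has at most one connection. So this step discards at most $(s+2s^2)n_0$ connections in expectation.

In all, the expected number discarded is at most $(4\kappa^2+5s)n_0$. Since $\kappa/4-4\kappa^2-5s>1/512$, there is an outcome in which at least $n_0/512$ connections survive. Fix such an outcome.

\emph{The minor.} For each tree $i$ that has a good leaf, let $U_i$ be the union of the paths on the lines of ancestors of its good leaves. It is connected, and has radius at most $\sum_{j\ge1}R_j$ around the position of the root. The sets $U_i$ are disjoint: if paths of levels $j\le j'$ from different trees meet, all leaves below the first path are bad.

A surviving connection between trees $i$ and $i'$ has a path from $U_i$ to $U_{i'}$. This path avoids all other sets $U_{i''}$ and the paths of all other surviving connections. Choose a subpath from $U_i$ to $U_{i'}$ with no interior node in either, and add its interior to $U_i$. Doing so for all surviving connections gives at most $M$ disjoint branch sets of radius at most $R$. By (a), at least $n_0/512$ distinct pairs of them are adjacent. Finally $n_0/M=p_0/p_J$. \hfill$\square$

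\subsection{Choice of the scales}

We index the levels by integers $u=u_0,\dots,k$ and apply Lemmas~\ref{lem:route} and~\ref{lem:minor} with
\[
V_u=2^u,\qquad R_u=\eta_u\delta_u^{-2}2^{u/d},\qquad p_u=2^{-e(u)},
\]
where $e$ is an integer function with increments $0$ or $1$. Only finitely many routings are involved, so once all parameters are fixed we take $n$ large. The third sum in (\ref{eq:three}) is now $\sum_u2^{e(u)-e(u_0)/2-u/2}$, and the conclusion is
\begin{equation}\label{eq:concl}
2^{e(k)-e(u_0)}\le512\,C_0(1+R)^\alpha,\qquad R=\sum_uR_u .
\end{equation}

\emph{Case $\alpha<2$.} Here $d=2+\alpha<4$. Fix $\theta$ with $1/2<\theta<2/d$ and $\sigma>0$ with $2\sigma<1/d-\theta/2$. Let $b>b_0$ be positive integers, and set
\[
\delta_u=\delta_*2^{-\sigma(k-u)},\qquad e(u)=\lfloor2k/d-\theta(k-u)\rfloor-b .
\]
The constant $\delta_*$ is chosen so that the first sum in (\ref{eq:three}) is at most $10^{-4}$ for all $k$. Choose $u_0<k$ with
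\[
e(k)-e(u_0)=k-e(k)-b_0 ,
\]
which is possible because the right side is a positive integer. Then $k-u_0=(1-2/d)k/\theta+O(1)$. Since $1-2/d<\theta$, we have $u_0\to\infty$ as $k\to\infty$.

The third sum is at most $2^{1-b_0/2}\sum_{i\ge0}2^{-(\theta-1/2)i}$, which is at most $10^{-4}$ for a suitable $b_0=b_0(\theta)$. The second sum is at most
\[
2^{(b+1)/2}\delta_*^{-2}\Big(\max_{u\ge u_0}\eta_u\Big)\sum_{i\ge0}2^{-(1/d-\theta/2-2\sigma)i},
\]
which tends to zero as $k\to\infty$. In the same way $R=o(2^{k/d})$. On the other hand $e(k)-e(u_0)\ge b-b_0+\alpha k/d$. For large $k$, (\ref{eq:concl}) therefore gives $2^{b-b_0}\le512\,C_0$. This is false if $b$ is chosen large enough.

\emph{Case $\alpha>2$.} Here $d=2\alpha>4$. Fix $\theta$ with $2/d<\theta<1/2$ and $\sigma>0$ with $2\sigma<\min(1/d,\,\theta/2-1/d)$. For even $k\ge2u_0$ set
\[
\delta_u=\delta_*2^{-\sigma\min(u,k-u)},\qquad e(u)=\max(\lfloor\theta u\rfloor,\ u-k/2),
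\]
with $\delta_*$ again chosen to control the first sum. Up to constants independent of $u_0$ and $k$, the second and third sums are bounded by
\[
\sum_{u\ge u_0}2^{-(\theta/2-1/d-2\sigma)u}
\qquad\text{and}\qquad
2^{-\theta u_0/2}\sum_{u=0}^k\big(2^{-(1/2-\theta)u}+2^{-(k-u)/2}\big).
\]
Fix $u_0$ so large that (\ref{eq:three}) holds for all these $k$. As $k\to\infty$,
\[
R\le\delta_*^{-2}2^{k/d}\sum_{u=u_0}^k\eta_u2^{-(1/d-2\sigma)(k-u)}=o(2^{k/d}).
\]
Since $e(k)-e(u_0)\ge k/2-u_0$, inequality (\ref{eq:concl}) gives $2^{k/2-u_0}=o(2^{k/2})$, a contradiction. This proves Theorem~\ref{th:main}.

\section{Optimality}
\label{sec:opt}

To prove Theorem~\ref{th:opt} we construct finite graphs with few low eigenvalues and attach them to a half-line.

\begin{lemma}\label{lem:chain}
Let $H_h$, $h\ge1$, be finite connected bipartite graphs with $|H_h|\to\infty$ and uniformly bounded degrees, satisfying (\ref{eq:exp}) with a common $C_0$. Suppose there are $s>1$, $D>0$ and $C$ such that, for $1\le n\le h$,
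\begin{equation}\label{eq:poinc}
\sum_xf(x)^2\le Cns^{2n}\En(f)\quad\text{on a subspace of codimension at most } Cs^{-Dn}|H_h| .
\end{equation}
Then there is a bounded graph with expansion exponent $\alpha$ such that $\sup L(P_t)=O(t^{-D'/2})$ for every $D'<D$. It is not $d$-ROA for any $d<D$, and it is a tree if the $H_h$ are trees.
\end{lemma}

\noindent\emph{Proof.} By the min-max principle, for $0<D'<D$ the fraction of eigenvalues of $1-\mathcal P$ in $[0,\lambda]$ has upper limit at most $C'\lambda^{D'/2}$ as $h\to\infty$. The spectrum of $\mathcal P$ is symmetric because $H_h$ is bipartite. Integrating $(1-\lambda)^t$ against the eigenvalue distribution gives
\begin{equation}\label{eq:avg}
\limsup_{h\to\infty}\frac1{|H_h|}\sum_{x\in H_h}P_t(x)=O(t^{-D'/2}).
\end{equation}

Attach a copy of $H_{h(i)}$ by one link to the $i$th node of a half-line, where $h(i)\to\infty$ so slowly that $|H_{h(i)}|=O(i^{1/3})$. Let $x_0$ be the origin of the half-line. The copies that meet $S(x_0,r)$ contain $O(r^{2/3})$ nodes in total, while $|B(x_0,r)|>r$. So the resulting graph $\cg$ is bounded. For each $t$ the nodes within distance $t$ of the half-line have measure zero, and hence (\ref{eq:avg}) bounds $\sup L(P_t)$. By (\ref{eq:div}), $\cg$ is not $d$-ROA for $d<D$.

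It remains to check (\ref{eq:exp}). Take a minor of depth $r$ of $\cg$ and realize each of its links by one link of $\cg$. Those realized outside the copies are bridges of the minor, so they are fewer than its nodes. Those realized in a copy $H$ form a minor of depth $r$ of $H$, whose branch sets are the intersections with $H$. At most one branch set meets $H$ without being contained in it. So if $k$ branch sets lie in $H$, at most $2k\nabla_r(H)$ links are realized there. Thus $\nabla_r(\cg)\le1+2\sup_h\nabla_r(H_h)$. \hfill$\square$

\subsection{Binary trees: $\alpha=0$}

Let $H_h$ be the complete binary tree of height $h$, with leaves at height $0$. Its local limit is the well-known canopy tree \cite{aw}. The functions that vanish at all heights $\ge n$ form a subspace of codimension less than $2^{h-n+1}$. Write such a function as the sum of its increments along the path towards the root. A link between heights $j$ and $j+1$ lies above fewer than $2^{j+1}$ nodes, so
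\[
\Big(\sum_xf(x)^2\Big)^{1/2}\le\sum_{j<n}2^{(j+1)/2}\En(f)^{1/2}.
\]
This is (\ref{eq:poinc}) with $s=\sqrt2$ and $D=2$. In particular, the two hypotheses that define bounded trees do not by themselves imply the bound $\bar d_s\le4/3$ expected in \cite{donetti,dd}.

\subsection{Hierarchical lattices: $0<\alpha\le2$}

We use a bounded degree variant of the diamond hierarchical lattices \cite{bo}. Fix integers $s,m\ge2$. The graph $H_j$ has $m^j$ left poles and $m^j$ right poles, each family labeled by the words of $\mathbb Z_m^j$. The graph $H_0$ is a single node, of level $0$, which is both its left and its right pole.

To build $H_{j+1}$, take new nodes $(i,a,w)$ of level $j+1$, with $0\le i\le s$, $a\in\mathbb Z_m$ and $w\in\mathbb Z_m^j$. Those with given $(i,a)$ form a \emph{block}. For each $1\le i\le s$, $a\in\mathbb Z_m$ and $0\le c<s$ take a copy of $H_j$. Link its left pole $w$ to $(i-1,a,w)$ and its right pole $w$ to $(i,a+c,w)$. The left and right poles of $H_{j+1}$ with label $aw$ are $(0,a,w)$ and $(s,a,w)$.

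These graphs are connected, have degrees at most $2s$, and are bipartite by parity of the level. The distance between left and right poles of $H_j$ is at least $s^j$ for $j\ge1$. Each step uses $s^2m=s^D$ copies, where
\[
D=2+\log m/\log s .
\]

\emph{Proof of (\ref{eq:poinc}).} Send a unit flow from the left poles of $H_j$ to its right poles, uniform on each side and divided equally among parallel copies. Its energy satisfies $\omega_0=0$ and $\omega_{j+1}=(\omega_j+2m^{-j})/m$, so $\omega_j=2jm^{-j}$. By Cauchy--Schwarz, the means of $f$ on the left and right poles of a copy $g$ of $H_j$ differ by at most $(\omega_j\En_g(f))^{1/2}$, where $\En_g$ is the energy inside $g$.

Now let $g$ be a copy of $H_{j+1}$. The mean of $f$ on one side of one of its copies of $H_j$, and the mean on the adjacent block, differ by at most $(m^{-j}\En_g(f))^{1/2}$. The blocks and copies of $g$ form a connected incidence graph whose size depends only on $s$ and $m$. Writing $\mu$ for the mean on the left poles, we obtain
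\[
|\mu(g)-\mu(g')|^2\le C(j+1)m^{-j}\En_g(f)
\]
for each copy $g'$ of $H_j$ in $g$.

Impose $\mu(g)=0$ on all copies $g$ of $H_n$ in $H_h$. This gives $s^{D(h-n)}\le s^{-Dn}|H_h|$ conditions. Let $\Sigma_0$ and $\Sigma_+$ be the sums of $f^2$ over level $0$ and over the positive levels. The value of $f$ at a node of level $0$ is a telescoping sum over the nested copies that contain it. A copy of $H_{j+1}$ has $(s^2m)^{j+1}$ such nodes, so
\[
\Sigma_0^{1/2}\le C\sum_{j<n}\sqrt{j+1}\,s^j\,\En(f)^{1/2}\le C'\sqrt n\,s^n\,\En(f)^{1/2}.
\]
A node $v$ of positive level has at least two neighbors $v'$ one level below and at most one above. A node of level $0$ has two neighbors. Average the inequality $f(v)^2\le\frac32f(v')^2+3(f(v)-f(v'))^2$ over $v'$ and sum over $v$. This gives
\[
\Sigma_+\le\tfrac34(\Sigma_++2\Sigma_0)+\tfrac32\En(f),
\]
so $\Sigma_+\le6\Sigma_0+6\En(f)$, and (\ref{eq:poinc}) follows.

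\emph{Expansion.} We use two standard facts \cite{diestel}: treewidth does not increase under taking minors, and a graph of treewidth $k$ has at most $k$ links per node. The graph $H_n$ has a tree decomposition of width $O(m^n)$ with all poles in one bag. To obtain it, put all nodes of level $n$ in the root bag. For each copy of $H_{n-1}$ add a bag containing its poles and their neighbors of level $n$, followed by its own decomposition.

Given $r$, let $n\ge1$ be least with $s^n>8r+1$, so that $m^n=O((1+r)^{D-2})$. We show that $\nabla_r(H_h)=O(m^n)$. This is clear if $h\le n$. Otherwise call the nodes of level greater than $n$ \emph{high}. Let $U_1$ be the subgraph induced on the other nodes, and $U_2$ the subgraph induced on the nodes within distance $4r+1$ of a high node. Two adjacent branch sets lie together in $U_1$ or in $U_2$. The links of a minor of depth $r$ are therefore covered by a minor of $U_1$ and a minor of $U_2$. It suffices to show that both have treewidth $O(m^n)$.

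The graph $U_1$ is a disjoint union of copies of $H_n$. For $U_2$, divide each block of high nodes into cells of $m^n$ nodes whose labels differ only in the last $n$ letters. All upward links from a cell end in a single cell. The cells thus form a forest, and the unions of a cell with its parent are the bags of a tree decomposition of the high nodes. In each copy of $H_n$, the part of $U_2$ near the left poles and the part near the right poles are disjoint and nonadjacent, because $s^n>8r+1$. Each part is a subgraph of $H_n$, attached through its poles to a single cell. Appending the decompositions of these parts gives width $O(m^n)$.

Hence the $H_h$ have expansion exponent $D-2$. The numbers $\log m/\log s$ are dense in $(0,\infty)$. So for $0<\alpha\le2$ and $d<2+\alpha$ we can arrange $d<D\le2+\alpha$.

\subsection{Laakso graphs: $\alpha>2$}

These examples are discrete versions of the spaces of Laakso \cite{laakso}; see also \cite{barlow}. Fix integers $s\ge2$ and $b\ge1$, and put $m=2^b$ and $D=1+\log m/\log s$. The nodes of $H_h$ are the pairs $(x,w)$ with $1\le x\le s^h$ and $w=(w_1,\dots,w_h)$, $w_k\in\{0,1\}^b$. Let $k(x)$ be the largest $k$ such that $s^{k-1}$ divides $x$. Link $(x,w)$ to $(x\pm1,w)$ when these exist and, if $k(x)\le h$, to the $b$ nodes obtained by changing one bit of $w_{k(x)}$. The graph is connected and bipartite, with degrees at most $b+2$.

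\emph{Proof of (\ref{eq:poinc}).} Expand $f$ in the characters $\xi=(\xi_1,\dots,\xi_h)$ of the variable $w$. With orthonormal characters, the coefficient $g(x)$ of $\xi$ contributes $\sum_xg(x)^2$ to $\sum f^2$, and at least
\[
\sum_x(g(x+1)-g(x))^2+2\sum_{x:\ \xi_{k(x)}\text{ nontrivial}}g(x)^2
\]
to $\En(f)$. Divide the range of $x$ into consecutive intervals of length $s^n$. If $\xi_k$ is nontrivial for some $k\le n$, each interval contains a point of the second sum. Then $\sum g^2$ is at most $Cs^{2n}$ times the displayed quantity.

For each of the other $m^{h-n}$ characters, require $g$ to have mean zero on every interval. The Poincar\'e inequality on a segment gives the same bound. The number of conditions is $(sm)^{h-n}=s^{-Dn}|H_h|$.

\emph{Expansion.} In a ball of radius $r$ the variable $x$ takes at most $2r+1$ consecutive values. At most one of them has $s^{k(x)-1}>2r$. So at most $\log_s(2r+1)+2$ coordinates of $w$ vary, and the ball has $O((1+r)^D)$ nodes.

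A minor with $k$ links per node has a subgraph of minimum degree at least $k$. In this subgraph each branch set has at least $k/(b+2)$ nodes. One branch set and its $k$ or more neighbors lie in a ball of radius $3r+1$. Hence $k^2=O((1+r)^D)$, and the $H_h$ have expansion exponent $D/2$.

The possible values of $D$ are dense in $(1,\infty)$. So for $\alpha>2$ and $d<2\alpha$ we can arrange $d<D\le2\alpha$. In all three cases Lemma~\ref{lem:chain} applies, and Theorem~\ref{th:opt} follows.

\begin{thebibliography}{99}
\bibitem{bcv} R. Burioni, D. Cassi and A. Vezzani, \emph{The Type-problem on the average for random walks on graphs}, arXiv:cond-mat/0004188.
\bibitem{bz} D. Bertacchi and F. Zucca, \emph{Classification on the average of random walks}, arXiv:math/0104252.
\bibitem{cassi} D. Cassi, Phys. Rev. Lett. \textbf{76}, 2941 (1996).
\bibitem{donetti} L. Donetti, \emph{Recurrence on the average on trees}, arXiv:cond-mat/0206149.
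\bibitem{bs} I. Benjamini and O. Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. \textbf{6}, no. 23 (2001).
\bibitem{gn} O. Gurel-Gurevich and A. Nachmias, \emph{Recurrence of planar graph limits}, Ann. of Math. \textbf{177}, 761 (2013).
\bibitem{lee} J. R. Lee, \emph{Conformal growth rates and spectral geometry on distributional limits of graphs}, Ann. Probab. \textbf{49}, 2671 (2021).
\bibitem{benj} I. Benjamini, \emph{A spectral criterion for recurrence of local limits}, arXiv:2612.18293.
\bibitem{nom} J. Ne\v set\v ril and P. Ossona de Mendez, \emph{Sparsity} (Springer, 2012).
\bibitem{dn} Z. Dvo\v r\'ak and S. Norin, \emph{Strongly sublinear separators and polynomial expansion}, arXiv:1504.04821.
\bibitem{blr} P. Biswal, J. R. Lee and S. Rao, \emph{Eigenvalue bounds, spectral partitioning, and metrical deformations via flows}, J. ACM \textbf{57} (2010), arXiv:0808.0148.
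\bibitem{klpt} J. A. Kelner, J. R. Lee, G. N. Price and S.-H. Teng, \emph{Metric uniformization and spectral bounds for graphs}, Geom. Funct. Anal. \textbf{21}, 1117 (2011).
\bibitem{dgw} D. A. Dawson, L. G. Gorostiza and A. Wakolbinger, \emph{Degrees of transience and recurrence and hierarchical random walks}, Potential Anal. \textbf{22}, 305 (2005).
\bibitem{aw} M. Aizenman and S. Warzel, \emph{The canopy graph and level statistics for random operators on trees}, Math. Phys. Anal. Geom. \textbf{9}, 291 (2006).
\bibitem{dd} C. Destri and L. Donetti, \emph{The spectral dimension of random trees}, arXiv:cond-mat/0206233.
\bibitem{bo} A. N. Berker and S. Ostlund, J. Phys. C \textbf{12}, 4961 (1979).
\bibitem{diestel} R. Diestel, \emph{Graph Theory}, 5th ed. (Springer, 2017).
\bibitem{laakso} T. J. Laakso, Geom. Funct. Anal. \textbf{10}, 111 (2000).
\bibitem{barlow} M. T. Barlow, \emph{Which values of the volume growth and escape time exponent are possible for a graph?}, Rev. Mat. Iberoam. \textbf{20}, 1 (2004).
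\end{thebibliography}

\end{document}
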